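\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Analysis of Inpainting without Clusters or Coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
King, Kutyniok, and Zhuang showed that $\ell_1$ minimization and thresholding
asymptotically recover a line singularity across a gap of width $o(2^{-2j})$ with
wavelets, and of width $o(2^{-j})$ with shearlets. We give one short proof of these four
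statements. First, we bound the $\ell_1$ recovery error in any Parseval frame by a single
series, each term of which involves only one frame element. Second, we show that for the
line model this series essentially factors into two convergent one-dimensional series.
This also yields rates under weaker hypotheses. Finally, we observe that the negative
result for wavelets in the same paper is incorrect as stated, and we prove a corrected
version in which the error is measured inside the gap.
\end{abstract}

\section{Introduction}

To inpaint an image is to reconstruct it on a region where it has not been observed. A
successful strategy is to favor completions which are sparse in a multiscale frame
\cite{ESQD05}. King, Kutyniok, and Zhuang \cite{KKZ} analyzed this strategy in a
continuum model. They showed that it succeeds when the gap is shorter than the frame
elements which run along the singularity.

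Their proof rests on clustered sparsity and on the cluster coherence of Donoho and
Kutyniok \cite{DK}. The closest later work is that of Genzel and Kutyniok \cite{GK}. It
applies the same method, in a unified way, to $\ell_1$ minimization for a family of
systems ranging from wavelets to shearlets, and it measures the error by the $\ell_1$
norm of the analysis coefficients. Guo, Labate, and Rodriguez Ayllon \cite{GLR} treat
curved singularities, and Do, Levie, and Kutyniok \cite{DLK} use cluster coherence to
combine inpainting with separation. Our purpose is to show that the inpainting theorem of
\cite{KKZ} needs neither clusters nor coherence. Results of \cite{KKZ} are numbered as
in its arXiv version.

\subsection{The Continuum Model}

Fix $w\in C_c^\infty(\bR)$ with $w\not\equiv0$. The line singularity is the distribution
$w\cL=w(x_1)\delta(x_2)$. Its part at level $j\ge2$ is the function $w\cL_j$ given by
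\[
\widehat{w\cL_j}(\xi)=\hat w(\xi_1)F(\xi/R),\qquad R=4^j,
\]
where $\hat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$ and frequencies are row vectors. We allow
any smooth filter $F$ with $F(0,\cdot)\not\equiv0$ which is supported in the corona
\[
\cK=\{\xi: 1/16\le|\xi|_\infty\le1/2\}.
\]
The filter of \cite{KKZ} is of this kind. For $h=h_j>0$, let $P_M$ be multiplication by
the indicator function of the strip $\{|x_1|\le h\}$, and put $P_K=I-P_M$. The task is to
recover $w\cL_j$ from $f_j=P_Kw\cL_j$.

\subsection{The Sparsifying Systems}

For a Parseval frame $\Phi=\{\varphi_i\}_i$, the analysis operator
$\Phi^*x=(\ip{x}{\varphi_i})_i$ is an isometry. Its adjoint, also written $\Phi$, is a
contraction with $\Phi\Phi^*=I$. The two frames of \cite{KKZ} are unions of
\emph{families} $\{\varphi_k\}_{k\in\bZ^2}$, each determined by a matrix $B$ and a
frequency window $U$:
\[
\hat\varphi_k(\xi)=|\det B|^{-1/2}U(\xi)e^{-2\pi i\xi B^{-1}k}.
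\]
Equivalently, $\varphi_k(x)=|\det B|^{1/2}u(Bx-k)$, where the \emph{generator} $u$ is
defined by $\hat u(\eta)=U(\eta B)$.

\subsubsection{Wavelets}

The Meyer system has three families at each scale $n\in\bZ$, with $B=2^nI$ and
$U(\xi)=W^\iota(2^{-n}\xi)$. The three functions $W^\iota$ are smooth and supported in
$\{1/16\le|\xi|_\infty\le1/4\}$.\footnote{The phase of the Meyer window in \cite{KKZ} is
understood to be chosen so that the window is smooth, as is asserted there. The choice
plays no other role.}

\subsubsection{Shearlets}

The system of Guo and Labate \cite{GL} is built from a smooth function $\cW$ supported in
$\cK$, and a smooth function $V$ supported in $[-1,1]$ whose derivatives of positive order
vanish at $0$. Its coarsest elements have frequency support in $[-1/2,1/2]^2$. At each
scale $n\ge1$ and for each integer $\ell$ with $|\ell|<2^n$, it has a \emph{vertical} and a
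\emph{horizontal} family, given respectively by
\begin{align*}
B&=\begin{pmatrix}2^n&0\\ \ell2^n&4^n\end{pmatrix},&
U(\xi)&=\cW(4^{-n}\xi)\,V(2^n\xi_1/\xi_2-\ell),\\
B&=\begin{pmatrix}4^n&\ell2^n\\ 0&2^n\end{pmatrix},&
U(\xi)&=\cW(4^{-n}\xi)\,V(2^n\xi_2/\xi_1-\ell).
\end{align*}
For $\ell=\pm2^n$ it has a \emph{seam} family. Here $B$ is twice the horizontal matrix.
Up to a fixed normalizing factor, $U$ is the horizontal window on
$\{|\xi_2|\le|\xi_1|\}$ and the vertical window elsewhere.

With the windows specified in \cite{KKZ,GL}, both systems are Parseval frames for
$L^2(\bR^2)$. This fact and the descriptions above are all that we take from the
literature.

\subsection{The Recovery Algorithms}

Inpainting by $\ell_1$ minimization returns a solution $L_j$ of
\begin{equation}\label{eq:inp}
\min_{L\in L^2(\bR^2)}\norm{\Phi^*L}_1\quad\text{subject to}\quad P_KL=f_j.
\end{equation}
One-step thresholding at level $\beta_j>0$ returns
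\begin{equation}\label{eq:thr}
L_j=\Phi\one_{\cT_j}\Phi^*f_j,\qquad \cT_j=\{i:|\ip{f_j}{\varphi_i}|\ge\beta_j\}.
\end{equation}
This is the algorithm of \cite[Section~2.3]{KKZ}. The introduction of that paper writes
instead
\begin{equation}\label{eq:thr2}
L_j=\Phi\one_{\cT_j}\Phi^*w\cL_j,
\end{equation}
which uses the unknown image. We treat both versions.

\subsection{Asymptotic Analysis}

A frame element at level $j$ which runs along the line has width about $1/R$ and length
about $1/A$, where
\[
A=4^j\ \text{ for wavelets},\qquad A=2^j\ \text{ for shearlets}.
\]
Put $\gamma=(R/A)^{1/2}$, so that $\gamma=1$ for wavelets and $\gamma=2^{j/2}$ for
shearlets. We write $\ang{t}=(1+|t|^2)^{1/2}$. Constants implied by $\lesssim$,
$\asymp$, and $O(\cdot)$ may depend on $w$, $F$, the frame, and the exponents $N,p,q$
below. When $h_j=O(1/A)$ is assumed, they may also depend on $\sup_jAh_j$.

\begin{theorem}\label{thm:main}
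Let $\Phi$ be the wavelet or the shearlet frame.
\begin{enumerate}
\item[\rm(i)] If $h_j=O(1/A)$, then for every $N\ge0$, every solution of \eqref{eq:inp}
satisfies
\[
\norm{L_j-w\cL_j}_2\le\norm{\Phi^*(L_j-w\cL_j)}_1\lesssim 2^j\,h_j^{1/2}\,(Ah_j)^N.
\]
\item[\rm(ii)] For all $h_j,\beta_j>0$, both \eqref{eq:thr} and \eqref{eq:thr2} satisfy
\[
\norm{L_j-w\cL_j}_2\lesssim2^j\big(h_j^{1/2}+(\beta_j/\gamma)^{1/2}\big).
\]
\end{enumerate}
In particular, let $h_j=o(2^{-2j})$ for wavelets, or $h_j=o(2^{-j})$ for shearlets. Then
$\ell_1$ minimization, and thresholding with any $\beta_j=o(\gamma)$, achieve
\begin{equation}\label{eq:goal}
\frac{\norm{L_j-w\cL_j}_2}{\norm{w\cL_j}_2}\to0,\qquad j\to\infty.
\end{equation}
\end{theorem}

The last assertion comprises Theorems~4.3, 4.7, 5.4, and~5.8 of \cite{KKZ}. The
thresholds chosen there are $o(\gamma)$, so they are covered.

\subsection{Wavelets versus Shearlets}

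Theorem~6.2 of \cite{KKZ} asserts that \eqref{eq:goal} fails for wavelet thresholding
whenever $2^jh_j\to\infty$. We do not prove this statement, because it is false for the
thresholds used there. By Theorem~\ref{thm:main}(ii), the choice $h_j=2^{-j/2}$ with any
$\beta_j\to0$ is a counterexample. (Very large thresholds make either system fail, and so
give no comparison.) The reason is that a shrinking gap holds a vanishing share of the
energy of $w\cL_j$. Genzel and Kutyniok \cite[Section~5.3]{GK} already pointed out that
this energy criterion is unsuitable for comparing the two systems.

The intended conclusion does hold if the error is compared with the part of the image
which was lost.

\begin{theorem}\label{thm:compare}
Suppose that $w(0)\ne0$. Let $L_j$ be given by \eqref{eq:thr}, and put
\[
\varepsilon_j=\frac{\norm{P_M(L_j-w\cL_j)}_2}{\norm{P_Mw\cL_j}_2}.
\]
\begin{enumerate}
\item[\rm(i)] For either frame, if $Ah_j\to0$ and $\beta_j=\gamma(Ah_j)^{1/4}$, then
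$\varepsilon_j\to0$.
\item[\rm(ii)] For wavelets, if $4^jh_j\to\infty$, then $\varepsilon_j\to1$ for every
choice of thresholds.
\end{enumerate}
\end{theorem}

Thus, when $4^jh_j\to\infty$ and $2^jh_j\to0$, shearlets fill the gap and wavelets leave
it empty.

\subsection{Our Approach}

The proof in \cite{KKZ} selects a cluster $\Lambda$ of indices and estimates the
coefficients outside it. It then bounds the cluster coherence
$\sup_{i'}\sum_{i\in\Lambda}|\ip{P_M\varphi_i}{\varphi_{i'}}|$, in which $i'$ ranges over
the whole frame. For thresholding it also argues that the cluster survives the threshold.

We attach just two numbers to each frame element: the size $a_i$ of its coefficient and
its norm $m_i$ on the gap. The $\ell_1$ recovery error is then at most
$4(\sum_i\sqrt{a_im_i})^2$. In our model $a_i$ decays away from the horizontal line and
$m_i$ decays away from the vertical strip. So the series is dominated by the few elements
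at the crossing. No cluster, no inner product of two frame elements, and no Fourier
transform of the mask appears.

The ingredients are classical. Inequality \eqref{eq:min} below is the usual $\ell_1$
concentration argument \cite{DS,DH}, also used in \cite{KKZ}, written without an index
set. The thresholding estimates adapt the coefficientwise argument of wavelet denoising
(cf.\ \cite{D95}), with the missing data in the role of noise. The decay estimates are
standard, and versions of them occur in \cite{DK,KKZ,GK}. The simplification comes from
closing \eqref{eq:min} by a geometric mean.

\subsection{Contents}

Section~\ref{sec:abs} contains the Hilbert space estimates, and Section~\ref{sec:model}
the properties of the model. Theorem~\ref{thm:main} is proved in Section~\ref{sec:pos}
and Theorem~\ref{thm:compare} in Section~\ref{sec:neg}. Section~\ref{sec:ext} comments on
the scope of the argument.

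\section{Abstract Error Estimates}\label{sec:abs}

In this section $\Phi$ is a Parseval frame for an arbitrary Hilbert space, $P_M$ is an
orthogonal projection, and $P_K=I-P_M$. For a signal $x^0$ with $\Phi^*x^0\in\ell_1$ and
for $p,q>0$, put
\[
a_i=|\ip{x^0}{\varphi_i}|,\qquad m_i=\norm{P_M\varphi_i}_2,\qquad
S(p,q)=\sum_ia_i^p\,m_i^q.
\]

\subsection{Inpainting via $\ell_1$ Minimization}

The functional $\norm{\Phi^*x}_1$ dominates $\norm{x}_2$, and it is weakly lower
semicontinuous by Fatou's lemma. Hence it attains its minimum on the closed affine space
$\{x:P_Kx=P_Kx^0\}$. Every minimizer satisfies the hypotheses of the next result.

\begin{proposition}\label{prop:l1}
If $P_Kx^\star=P_Kx^0$ and $\norm{\Phi^*x^\star}_1\le\norm{\Phi^*x^0}_1$, then for
$0<p<1$,
\[
\norm{x^\star-x^0}_2\le\norm{\Phi^*(x^\star-x^0)}_1\le\big(2S(p,1-p)\big)^{1/p}.
\]
\end{proposition}

\begin{proof}
Put $e=x^\star-x^0$, $b_i=|\ip{e}{\varphi_i}|$, and $E=\sum_ib_i<\infty$. Then
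$\norm{e}_2=\norm{\Phi^*e}_2\le E$. Summing the inequalities
$|\ip{x^\star}{\varphi_i}|\ge|a_i-b_i|=a_i+b_i-2\min(a_i,b_i)$ and using
$\norm{\Phi^*x^\star}_1\le\sum_ia_i$, we get
\begin{equation}\label{eq:min}
E\le2\sum_i\min(a_i,b_i).
\end{equation}
Since $e=P_Me$, we have $b_i=|\ip{e}{P_M\varphi_i}|\le m_iE$. Thus
$\min(a_i,b_i)\le a_i^p(m_iE)^{1-p}$, and \eqref{eq:min} gives
$E\le2S(p,1-p)E^{1-p}$.
\end{proof}

\subsection{Inpainting via Thresholding}

Let $\beta>0$ and $\cT=\{i:|\ip{P_Kx^0}{\varphi_i}|\ge\beta\}$. Only part (a) of the
following result is needed for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:thr}
\leavevmode
\begin{enumerate}
\item[\rm(a)] If $x^\star=\Phi\one_\cT\Phi^*P_Kx^0$ or $x^\star=\Phi\one_\cT\Phi^*x^0$,
then
\[
\norm{x^\star-x^0}_2\le2\norm{P_Mx^0}_2+\big(\beta\norm{\Phi^*x^0}_1\big)^{1/2}.
\]
\item[\rm(b)] If $x^\star=\Phi\one_\cT\Phi^*P_Kx^0$ and $\beta\ge2\norm{P_Mx^0}_2$, then
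\[
\norm{P_M(x^\star-x^0)}_2\le(2\beta)^{1/2}S(1/2,1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c_i=|\ip{P_Mx^0}{\varphi_i}|$, so that $\norm{c}_2=\norm{P_Mx^0}_2$.

(a) The vector $x^0-x^\star$ is the sum of $\Phi\one_{\cT^c}\Phi^*P_Kx^0$ and either
$P_Mx^0$ or $\Phi\one_{\cT^c}\Phi^*P_Mx^0$. The second summand has norm at most
$\norm{c}_2$. For $i\notin\cT$,
\begin{equation}\label{eq:small}
|\ip{P_Kx^0}{\varphi_i}|\le\min(\beta,a_i)+c_i\le(\beta a_i)^{1/2}+c_i.
\end{equation}
So the first summand has norm at most $(\beta\sum_ia_i)^{1/2}+\norm{c}_2$.

(b) We have $x^0-x^\star=\sum_id_i\varphi_i$ with
$d=\one_{\cT^c}\Phi^*x^0+\one_\cT\Phi^*P_Mx^0$, and $c_i\le\beta/2$ for all $i$. If
$i\notin\cT$, then $|d_i|=a_i\le\beta+c_i\le2\beta$. If $i\in\cT$, then
$|d_i|=c_i\le\beta-c_i\le a_i$. In both cases
$|d_i|\le\min(2\beta,a_i)\le(2\beta a_i)^{1/2}$. Now use
$\norm{P_M(x^0-x^\star)}_2\le\sum_i|d_i|m_i$.
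\end{proof}

Inequality \eqref{eq:small}, and hence (a), also holds for $\cT=\{i:a_i\ge\beta\}$, which
is how the set is written in \cite[Section~5.2]{KKZ}.

\section{Properties of the Model}\label{sec:model}

From now on $x^0=w\cL_j$, and $\Phi$ is the wavelet or the shearlet frame.

\subsection{The Image}

We begin with the distribution of energy along the line.

\begin{lemma}\label{lem:norm}
Uniformly in $x_1$, we have $\norm{w\cL_j(x_1,\cdot)}_2\lesssim R^{1/2}$. In particular,
$\norm{P_Mw\cL_j}_2\lesssim(Rh)^{1/2}$. For large $j$, we have
$\norm{w\cL_j}_2\gtrsim R^{1/2}$ and, if $w(0)\ne0$, also
$\norm{P_Mw\cL_j}_2\gtrsim(R\min(h,1))^{1/2}$.
\end{lemma}

\begin{proof}
The Fourier transform of $w\cL_j(x_1,\cdot)$ at the frequency $Rt$ is
\[
\int\hat w(\xi_1)F(\xi_1/R,t)e^{2\pi ix_1\xi_1}d\xi_1=w(x_1)F(0,t)+O(1/R),
\]
and it vanishes for $|t|>1/2$. Hence
$\norm{w\cL_j(x_1,\cdot)}_2=R^{1/2}\big(|w(x_1)|\,\norm{F(0,\cdot)}_2+O(1/R)\big)$,
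uniformly in $x_1$. The remaining claims follow by squaring and integrating over a
suitable bounded interval.
\end{proof}

\subsection{The Frame Elements}

Call a family \emph{active} if $U\cdot F(\cdot/R)\not\equiv0$. Outside the active families
we have $a_i=0$. The next lemma is the only step in the proof of Theorem~\ref{thm:main}
which treats the two systems separately.

\begin{lemma}\label{lem:fam}
There are $O(R)$ active families, and their matrices have entries $O(R)$. The functions
$\hat u$ are supported in a fixed compact set, and their derivatives of each order are
uniformly bounded. After relabeling, each active family is of one of two types:
\begin{itemize}
\item \emph{aligned:} $B=\diag(A',R')$ with $A'\asymp A$ and $R'\asymp R$;
\item \emph{oblique:} $|\xi_1|\gtrsim R^{1/2}$ on the support of $U$.
\end{itemize}
At most twelve families are aligned.
\end{lemma}

\begin{proof}
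An active wavelet family has $2j-1\le n\le2j+2$ and $\hat u=W^\iota$, and it is aligned.

An active shearlet family has $|n-j|\le1$, which gives the first two claims. For a
vertical family,
\[
\hat u(\eta)=\cW\big(2^{-n}(\eta_1+\ell\eta_2),\eta_2\big)\,V(\eta_1/\eta_2).
\]
On its support $|\eta_1|\le|\eta_2|$. The first argument of $\cW$ therefore has modulus at
most $|\eta_2|$, and so $1/16\le|\eta_2|\le1/2$. As $2^{-n}|\ell|\le1$, the derivative
bounds follow. If $|\ell|\ge2$, then $|\xi_1|=2^n|\eta_1+\ell\eta_2|\ge2^n/16$, and the
family is oblique. If $|\ell|\le1$, we replace $B$ by $\diag(2^n,4^n)$. This preserves
$\det B$ and the lattice $B^{-1}\bZ^2$, so it only relabels the family, and it composes
$\hat u$ with one of three fixed shears. These are the aligned families, and there are at
most nine.

For a horizontal family, $\hat u$ is given by
\[
\cW\big(\eta_1,2^{-n}(\eta_2+\ell\eta_1)\big)\,V(\eta_2/\eta_1).
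\]
For a seam family, $\hat u(\eta/2)$ is a fixed multiple of the same expression, except that
$V(t)$ is replaced by $V(-t/(1+t/\ell))$ on the half-line $t/\ell>0$. Since $|\ell|\ge2$
and $V-V(0)$ is flat at $0$, the modified $V$ is smooth and supported in $[-2,2]$, with
derivative bounds independent of $\ell$. In both cases the displayed expression is
supported where $|\eta_2|\le2|\eta_1|$ and $1/32\le|\eta_1|\le1/2$. This gives the
derivative bounds, and $|\xi_1|=4^n|\eta_1|$ shows that the family is oblique.
\end{proof}

Within a family we write $a_k$ and $m_k$ for the two numbers attached to $\varphi_k$.

\begin{lemma}\label{lem:decay}
For every $N\ge0$,
\begin{align*}
a_k&\lesssim\gamma\,\ang{k_1/A}^{-N}\ang{k_2}^{-N},&
m_k&\lesssim(Ah)^{1/2}\ang{k_1}^{-N}&&\text{in an aligned family},\\
a_k&\lesssim R^{-N}\ang{k}^{-N},&
m_k&\lesssim(Rh)^{1/2}&&\text{in an oblique family},
\end{align*}
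where the first bound on $m_k$ assumes $h=O(1/A)$.
\end{lemma}

\begin{proof}
By Plancherel's theorem,
\[
\ip{w\cL_j}{\varphi_k}=|\det B|^{-1/2}\int\hat w(\xi_1)F(\xi/R)\,
\overline{\hat u(\xi B^{-1})}\,e^{2\pi i\xi B^{-1}k}\,d\xi.
\]

In an aligned family, the substitution $\xi_2=R't$ turns this into
$(R'/A')^{1/2}\check G(k_1/A',k_2)$, where
\[
G(\xi_1,t)=\hat w(\xi_1)\,F(\xi_1/R,R't/R)\,\overline{\hat u(\xi_1/A',t)}.
\]
By Lemma~\ref{lem:fam}, the functions $G$ and $\hat u$ range over bounded subsets of the
Schwartz space. So do $\check G$ and $u$. This gives the bound on $a_k$. For $A'h=O(1)$ it
also gives
\[
m_k^2=\int_{|y_1+k_1|\le A'h}\int_{\bR}|u(y)|^2\,dy_2\,dy_1\lesssim Ah\,\ang{k_1}^{-2N}.
\]

In an oblique family, the substitution $\xi=\eta B$ gives
$\ip{w\cL_j}{\varphi_k}=|\det B|^{1/2}\check H(k)$, where
\[
H(\eta)=\hat w\big((\eta B)_1\big)\,F(\eta B/R)\,\overline{\hat u(\eta)}
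\]
is supported in a fixed compact set. Each differentiation of $H$ costs a factor $O(R)$.
On the other hand, $\hat w$ and its derivatives are evaluated only at points of modulus
$\gtrsim R^{1/2}$, where they decay faster than every power of $1/R$. Hence each
derivative of $|\det B|^{1/2}H$ is $O(R^{-N})$, and the bound on $a_k$ follows. Finally,
$\norm{\varphi_k}_2\le1$ and $\hat\varphi_k$ is supported where $|\xi_1|\lesssim R$. By the
inequalities of Minkowski and Cauchy--Schwarz,
$\norm{\varphi_k(x_1,\cdot)}_2\le\int\norm{\hat\varphi_k(\xi_1,\cdot)}_2\,d\xi_1
\lesssim R^{1/2}$ for all $x_1$. Thus $m_k^2\lesssim Rh$.
\end{proof}

\section{Positive Results for Wavelets and Shearlets}\label{sec:pos}

\subsection{$\ell_1$ Minimization}

It remains to sum the series. In an aligned family, $a_k$ provides the decay in $k_2$ and
$m_k$ provides the decay in $k_1$.

\begin{lemma}\label{lem:sum}
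If $h=O(1/A)$, then $S(p,q)\lesssim\gamma^p(Ah)^{q/2}$ for all $p,q>0$.
\end{lemma}

\begin{proof}
Choose $N$ with $Nq>1$ and $Np>2+q$. By Lemmas~\ref{lem:fam} and~\ref{lem:decay},
\[
S(p,q)\lesssim\gamma^p(Ah)^{q/2}\sum_{k_1}\ang{k_1}^{-Nq}\sum_{k_2}\ang{k_2}^{-Np}
+R^{1-Np}(Rh)^{q/2}\sum_{k\in\bZ^2}\ang{k}^{-Np}.
\]
The three series converge. The second term is $O(h^{q/2})$, and $\gamma,A\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Summing the bounds on $a_k$ in Lemma~\ref{lem:decay} gives
\begin{equation}\label{eq:l1norm}
\norm{\Phi^*w\cL_j}_1\lesssim\gamma A=R/\gamma,
\end{equation}
so the results of Section~\ref{sec:abs} apply. Take $p=1/(2N+2)$ in
Proposition~\ref{prop:l1}. By Lemma~\ref{lem:sum},
\[
\norm{L_j-w\cL_j}_2\le\norm{\Phi^*(L_j-w\cL_j)}_1
\lesssim\gamma(Ah)^{(1-p)/(2p)}=(Rh)^{1/2}(Ah)^N.\qedhere
\]
\end{proof}

\subsection{Thresholding}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and of \eqref{eq:goal}]
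Proposition~\ref{prop:thr}(a), Lemma~\ref{lem:norm}, and \eqref{eq:l1norm}, which does not
involve $h$, yield
\[
\norm{L_j-w\cL_j}_2\lesssim(Rh)^{1/2}+(\beta_jR/\gamma)^{1/2}.
\]
This is (ii). Dividing the bounds in (i) and (ii) by
$\norm{w\cL_j}_2\gtrsim R^{1/2}=2^j$ gives \eqref{eq:goal}.
\end{proof}

\section{A Comparison inside the Gap}\label{sec:neg}

We now show that wavelet thresholding puts only a bounded amount of energy into the gap,
however the coefficients are selected.

\begin{proposition}\label{prop:neg}
Let $\Phi$ be the wavelet frame. Then
$\norm{P_M\Phi\one_\cT\Phi^*f_j}_2\lesssim1$, uniformly in $j$, $h$, and the index set
$\cT$.
\end{proposition}

\begin{proof}
Write $\Phi\one_\cT\Phi^*f_j=\sum_{n\in\bZ}g_n$, where $g_n$ collects the terms of scale
$n$.

Let $Q$ be the orthogonal projection onto the frequencies $|\xi_2|\le R/16$. It fixes the
wavelets of scale $n\le2j-2$. It also commutes with $P_K$, since the two act on different
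variables. If $|\xi_2|\le R/16$ and $F(\xi/R)\ne0$, then $|\xi_1|\ge R/16$. Therefore
\[
\Big\|\sum_{n\le2j-2}g_n\Big\|_2^2\le\norm{Qf_j}_2^2\le\norm{Qw\cL_j}_2^2
\lesssim R\int_{|\xi_1|\ge R/16}|\hat w(\xi_1)|^2d\xi_1\lesssim1.
\]

The wavelets of scale $n$ satisfy $|\varphi_k(x)|\lesssim2^n\ang{2^nx-k}^{-6}$. From
$\ang{s-t}\le2\ang{s-k}\ang{t-k}$ we obtain
$\sum_k|\varphi_k(x)\varphi_k(y)|\lesssim4^n\ang{2^n(x-y)}^{-3}$. Hence, for every $\cT$,
\[
|g_n(x)|\lesssim\int_{\bR^2}|f_j(x-2^{-n}z)|\,\ang{z}^{-3}dz.
\]
For $|x_1|\le h$ the integrand vanishes unless $|z|\ge r:=2^n(h-|x_1|)$. Minkowski's
inequality and Lemma~\ref{lem:norm} give
\[
\norm{g_n(x_1,\cdot)}_2\lesssim R^{1/2}\int_{|z|\ge r}\ang{z}^{-3}dz
=2\pi R^{1/2}\ang{r}^{-1}.
\]
Squaring and integrating over $|x_1|\le h$, we find
$\norm{P_Mg_n}_2\lesssim(R2^{-n})^{1/2}$. The sum of these bounds over $n\ge2j-1$ is
$O(1)$.
\end{proof}

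\begin{proof}[Proof of Theorem~\ref{thm:compare}]
(i) By Lemma~\ref{lem:norm}, $\norm{P_Mw\cL_j}_2\asymp(Rh)^{1/2}=\gamma(Ah)^{1/2}$ for
large $j$. Since $Ah\to0$, this norm is eventually at most $\beta_j/2$.
Proposition~\ref{prop:thr}(b) and Lemma~\ref{lem:sum} then give
\[
\varepsilon_j\lesssim\frac{(\beta_j\gamma)^{1/2}(Ah)^{1/2}}{\gamma(Ah)^{1/2}}
=(Ah)^{1/8}\to0.
\]

(ii) By Proposition~\ref{prop:neg} and Lemma~\ref{lem:norm}, for large $j$,
\[
|\varepsilon_j-1|\le\frac{\norm{P_ML_j}_2}{\norm{P_Mw\cL_j}_2}
\lesssim\big(R\min(h,1)\big)^{-1/2}\to0.\qedhere
\]
\end{proof}

\section{Extensions and Limitations}\label{sec:ext}

\begin{itemize}
\item \emph{$\ell_1$ Minimization inside the Gap.} Suppose that $w(0)\ne0$ and
$Ah_j\to0$. By Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:norm}, the solutions of
\eqref{eq:inp} have $\varepsilon_j=O((Ah_j)^N)$ for every $N$. So they also succeed under
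the stricter criterion of Theorem~\ref{thm:compare}. As in \cite{KKZ}, our negative result
concerns thresholding only.
\item \emph{Other Dictionaries.} The proof of Theorem~\ref{thm:main} applies to every
Parseval frame made of families as in Lemma~\ref{lem:fam}, for any $A$ with
$1\le A\le R$.
\item \emph{Other Images and Masks.} Section~\ref{sec:abs} makes no geometric assumption.
A different model calls for new estimates of the numbers $a_i$ and $m_i$. We have not
carried these out for the curved singularities of \cite{GLR}.
\end{itemize}

\end{document}
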